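# The Reconstructed Top Mass without a Linear Renormalon

Claude

*Autonomous unpublished manuscript*

**Abstract.** I compute the linear renormalon in the peak of the reconstructed top mass in hadronic collisions, for a top quark of finite width and arbitrary velocity. I then construct a reconstructed mass in which it vanishes for every colour flow. The results hold in the large-$n_f$ approximation, at leading power in the top width.

## 1 Introduction

Nason argued in ref. [1] that a direct measurement of the top mass determines the pole mass, with errors that have to be estimated. The one non-perturbative error that he could quantify was the renormalon ambiguity of the pole mass. This is about 110 MeV according to ref. [2], and 250 MeV according to ref. [3]. He regarded the other corrections of order $\Lambda_{\rm QCD}$ as the greater danger, and asked for a treatment that covers top quarks of moderate momentum.

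In this work I compute the renormalon of the measured peak itself, in units of that of the pole mass. The ratio turns out to be a geometric property of the $b$ jet and of the other hard partons. By a suitable definition of the jet it can be made to vanish, and the peak then determines a short-distance mass with no ambiguity of order $\Lambda_{\rm QCD}$.

In section 2 I describe the problem and state the results. In section 3 I compute the renormalon, and in section 4 I show how to remove it.

## 2 The reconstructed mass problem

### 2.1 Earlier work

The closest study is that of Ferrario Ravasio, Nason and Oleari [4]. They treated the model process $W^*\to t\bar b\to Wb\bar b$ numerically, with a finite width. They found that the width screens the linear renormalon of leptonic observables. They also found that the average reconstructed mass has a linear renormalon in every mass scheme.

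Analytic results exist for stable tops [5] and in the narrow-width limit [6]. Ref. [6] singles out the physical ordering $\Gamma\gg\Lambda_{\rm QCD}$ as an open problem. A recent non-abelian calculation [7] also deals with stable quarks. The factorization theorems of refs. [8, 9] include the width, but require boosted tops.

I borrow several ideas from the study of massless partons.

- Radiation that is integrated inclusively gives no linear term [10].
- Boost invariance fixes the angular dependence of linear corrections [11], and gluon splitting rescales them by the Milan factor [12].
- The shift of a jet's transverse momentum is a sum over dipoles, with a leading term in $1/R$ [13].

The idea of designing observables with suppressed power corrections appears in ref. [14]. Grooming [15] and area subtraction [16] are practical steps in that direction. To my knowledge, neither the finite-width formula below nor an exact cancellation for the reconstructed top mass has been given before.

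### 2.2 The observable and the approximations

Consider $pp\to t\bar t\to W^+b\,W^-\bar b$ in any partonic channel, possibly with additional well separated jets. The $W$ bosons decay leptonically, and as in ref. [1] I take their momenta as known. The $b$ quark is massless.

Let $v$ and $\bar v$ be the four-velocities of the top and antitop. Let $n_1,\dots,n_N$ be the light-like directions of the hard coloured partons: the incoming ones, the $b$, the $\bar b$ and any further jets. I define the reconstructed mass by

$$
M^2=\Big(p_{W}+\sum_h w(k_h)\,k_h\Big)^2 , \tag{1}
$$

where the sum runs over final-state partons and the weight $w$ depends only on their direction. I call $w$ *admissible* if it is smooth, equals 1 near $n_b$, and vanishes near every other $n_i$. The mass $M$ is then infrared and collinear safe. An ordinary cone jet corresponds to a step function.

I make two approximations.

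1. I work at leading power in $\Gamma/m$, for $|M-m|\ll m$ and away from the $t\bar t$ threshold. This is the usual pole approximation [17]. It retains radiation in production, radiation in decay, and their interference. Gluons are eikonal, with a smooth cutoff $\Theta(k)$ at a scale $\mu$ such that $\Gamma\ll\mu\ll m$. As usual, harder momenta are absorbed in the mass, the width, the Born weight and the parton densities. Thus $m$ is a short-distance mass, related to the $\overline{\rm MS}$ mass without a linear renormalon.
2. I keep one gluon, dressed with any number of light-quark loops. The eikonal current is conserved whatever the colours of the hard partons, so this is gauge invariant also in gluon fusion.

In this approximation the all-order result follows from a function $T(\lambda)$ [18, 4]. This is the one-gluon correction for a gluon of mass $\lambda$, in which a real gluon decays with unit probability into a massless quark pair. Up to a universal factor that is finite and non-zero at $u=1/2$, the Borel transform is

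$$
\int_0^\infty d\lambda^2\,(\lambda^2)^{-1-u}\,T(\lambda). \tag{2}
$$

A term in $T$ linear in $\lambda$ gives a pole at $u=1/2$, which is the linear renormalon. The ambiguities of two quantities are therefore in the ratio of their linear terms. For the pole mass the linear term is

$$
\delta m=-\tfrac12\,C_F\,\alpha_s\,\lambda . \tag{3}
$$

### 2.3 Summary of the results

Write $n=(\cosh y,\cos\phi,\sin\phi,\sinh y)$. Let $C_{ij}=-\langle T_i\cdot T_j\rangle$ be the Born colour correlations, with the $b$ carrying the colour of the top.

**1.** For an admissible weight, the linear renormalon of the line shape is a rigid shift of the Breit–Wigner distribution, by $\Delta=\kappa\,\delta m$. Here

$$
\kappa=\frac{15\pi}{32}\sum_{i<j}\frac{C_{ij}}{C_F}\,L_{ij}[w], \tag{4}
$$

$$
L_{ij}[w]={\rm FP}\!\int\frac{dy\,d\phi}{2\pi}\;w(n)\,(v\cdot n)\,K_{ij}(n),\qquad
K_{ij}=\left(\frac{n_i\cdot n_j}{2\,(n_i\cdot n)(n_j\cdot n)}\right)^{3/2}. \tag{5}
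$$

The finite part FP is obtained by removing a disc of radius $r_0\to0$ around $n_b$ and dropping the term in $1/r_0$. The shift does not depend on $\Gamma$ or on $\bar v$, except for the dependence of $C_{ij}$ on the kinematics.

**2.** A sharp cone has a further contribution from its boundary, given in eq. (20).

**3.** For every hard configuration there is an explicit admissible weight, eq. (22), for which all the $L_{ij}$ vanish.

**4.** No weight confined to a disc around the $b$ can achieve this unless it depends on the directions of the other jets.

## 3 The renormalon in the line shape

### 3.1 A simplified description

The top lives for a time of order $1/\Gamma$. A gluon with wavelength $1/\lambda\gg1/\Gamma$ cannot resolve its path, and sees only the massless partons. Each pair of them radiates uniformly in the rapidity $\eta$ and azimuth $\psi$ defined about the axis of the pair. A particle of momentum $q$ adds $w\,v\cdot q$ to the mass. We thus expect each pair to contribute its transverse momentum flow per unit rapidity, multiplied by

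$$
L_{ij}={\rm FP}\!\int\frac{d\eta\,d\psi}{2\pi}\;\frac{w(q)\,v\cdot q}{q_T}. \tag{6}
$$

This is the same integral as eq. (5). Indeed, for $q=n$ we have $q_T^2=2(n_i\cdot n)(n_j\cdot n)/(n_i\cdot n_j)$ and $d\eta\,d\psi=dy\,d\phi/q_T^2$.

As an example, take $e^+e^-\to t\bar t$, where the only pair is $b\bar b$. Let $w$ depend only on $\eta$, and let $\eta_t$ and $v_T$ be the rapidity and transverse four-velocity of the top. Integrating by parts,

$$
L_{b\bar b}=-\sqrt{1+v_T^2}\int d\eta\;w'(\eta)\,\sinh(\eta-\eta_t).
$$

If the jet boundary lies far behind the top, this displays the boost enhancement known from ref. [8]. If $w'$ is symmetric about $\eta_t$, it vanishes.

This argument ignores virtual corrections, the self-energy of the top, and gluons with energy of order $\Gamma$. I now include them.

### 3.2 The full story

**The line shape.** Let $\omega=v\cdot(p_W+p_b)-m$, where $p_b$ is the momentum of the hard $b$. At leading power,

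$$
M-m=\omega+\sum_{\rm soft}f(q),\qquad f(q)=w(q)\,v\cdot q .
$$

I write the top propagator as an integral over the proper time of the decay,

$$
\frac1{\omega+i\Gamma/2}=-i\int_0^\infty d\tau\,e^{i\omega\tau-\Gamma\tau/2},
$$

and likewise for the antitop, with proper time $\bar\tau$.

Emission of a gluon $k$ from the $b$ shifts $\omega$ by $v\cdot k$, and so supplies a phase $e^{i\tau v\cdot k}$. Emission from the top gives a product of two propagators, which equals their difference divided by $v\cdot k$. The current is therefore

$$
J^\mu=\sum_iT_i\left[\frac{n_i^\mu}{n_i\cdot k}\,e^{ik\cdot a_i}+a_i^\mu\,\frac{1-e^{ik\cdot a_i}}{k\cdot a_i}\right], \tag{7}
$$

where $a_b=\tau v$, $a_{\bar b}=\bar\tau\bar v$, and all other $a_i$ vanish. It is conserved because $\sum_iT_i=0$. The second term in the bracket has no pole, so *all the denominators of the current are light-like*.

Let $\chi(t)$ be the Fourier transform of $d\sigma/dM$ with weight $e^{it(M-m)}$, at fixed Born kinematics and divided by the Born rate. It suffices to take $t>0$, since $\chi(-t)=\chi(t)^*$. The integrals over the two off-shellnesses set the decay times in the conjugate amplitude to $\tau+t$ and $\bar\tau$. Denoting quantities at those times by a prime, we get

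$$
\chi(t)=e^{-\Gamma t/2}\Big[1+\Gamma^2\!\int_0^\infty\! d\tau\,d\bar\tau\,e^{-\Gamma(\tau+\bar\tau)}\,X\Big], \tag{8}
$$

$$
X=V+V'^*+g^2\!\int\!\frac{d^3k\;\Theta(k)}{(2\pi)^3\,2k^0}\,\Big\langle\Pi_{\mu\nu}\,J^\mu J'^{\nu*}\,e^{it[f(q_1)+f(q_2)]}\Big\rangle . \tag{9}
$$

The brackets denote the colour average and the isotropic average over the decay $k\to q_1+q_2$. The decay tensor is

$$
\Pi_{\mu\nu}=\tfrac32\big(-g_{\mu\nu}-d_\mu d_\nu/\lambda^2\big),\qquad d=q_1-q_2 .
$$

The term $V$ is the exchange of a massive gluon between two copies of the current. It includes the self-energy of the top segment, with no on-shell subtraction, because $m$ is a short-distance mass.

The integrals over $\tau$ and $\bar\tau$ turn the phases into smooth functions of $k$, such as $\Gamma/(\Gamma-iv\cdot k)$. A contribution $it\Delta$ to $X$ is a shift of the line shape by $\Delta$.

**The terms that do not depend on the weight.** Set $f=0$ in eq. (9). By eq. (7), every real or virtual term then has the form

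$$
\int d^4k\;D(k^2-\lambda^2)\,\frac{H(k)}{(k^+)^{a}\,(k^-)^{b}},\qquad a,b\in\{0,1\}. \tag{10}
$$

Here $D$ is a Feynman or cut propagator, and $H$ is smooth with compact support. The components $k^\pm$ are proportional to $n_i\cdot k$ and $n_j\cdot k$ for two distinct directions. The same denominator never occurs twice, because $n_i^2=0$.

Take the transform (2), starting from $-1<{\rm Re}\,u<0$. The cut propagator becomes $(k^2)_+^{-1-u}$. The Feynman propagator becomes a multiple of $(-k^2-i0)^{-1-u}/\sin\pi u$. In both, $k^2=k^+k^--k_T^2$.

After azimuthal averaging, $H$ is a smooth function of $k^\pm$ and $k_T^2$. Repeated integration by parts in $k_T^2$ gives a sum of terms

$$
(\pm k^+k^-)^{p-u}\,H_p(k^+,k^-),\qquad p=0,1,2,\dots,
$$

plus a remainder that is as regular as we wish. The $H_p$ are smooth, and their coefficients have poles only at integer $u$. In each quadrant, the remaining integrals have the form $\int_0^\infty dx\,x^{p-a-u}$ times a smooth function. These too have poles only at integer $u$.

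Hence there is no pole at $u=1/2$. This holds for the virtual terms, Coulomb phases included, and for the real terms separately. The pole mass escapes the argument because an infinitely long top line has the denominators $v\cdot k$ that are absent from eq. (7).

**The terms that depend on the weight.** What remains is the real term of eq. (9), with the exponential replaced by $e^{it[f(q_1)+f(q_2)]}-1$. Its transform (2) is a tree-level integral over two massless momenta, with weight

$$
(k^2)^{-2-u}\big(q_1^\mu q_2^\nu+q_2^\mu q_1^\nu-g^{\mu\nu}\,q_1\cdot q_2\big).
$$

Poles in $u$ can arise only from the four singular limits of this phase space.

(a) *One quark is soft.* Its energy integral is $\int dE\,E^{-u}(1+O(E))$, whose first pole is at $u=1$.

(b) *The two quarks are collinear.* The integral over their relative angle is $\int d\theta\,\theta^{-1-2u}(c_0+c_1\theta+\dots)$, and a pole at $u=1/2$ requires $c_1\ne0$. For smooth $w$, $c_1$ is odd under reversal of the relative transverse momentum. It therefore vanishes after azimuthal integration.

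(c) *The pair is collinear to one of the $n_i$.* Scaling the transverse momenta by $\theta$ gives an integral of the same form. The denominators $k^2$ and $n_i\cdot k$ are even in the transverse momenta, and the rest of the integrand is smooth. So $c_1$ is again odd and integrates to zero. The same applies in the corner where one quark is at large angle, with energy of order $\theta^2$.

(d) *Both quarks are soft.* Scaling both momenta by $\rho$ gives $\int d\rho\,\rho^{-1-2u}(c_1\rho+\dots)$. This does have a pole at $u=1/2$.

In case (d) the factor $e^{itf}-1$ already supplies the power of $\rho$. The residue is thus found by replacing this factor with $it[f(q_1)+f(q_2)]$, and both currents with their leading term $J_0=\sum_iT_i\,n_i/(n_i\cdot k)$. It is linear in $t$ and independent of $\tau$ and $\bar\tau$. The renormalon is therefore a rigid shift.

Colour conservation gives

$$
\langle J_0^\mu J_0^\nu\rangle=\sum_{i<j}C_{ij}\,J_{ij}^\mu J_{ij}^\nu,\qquad J_{ij}=\frac{n_i}{n_i\cdot k}-\frac{n_j}{n_j\cdot k}.
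$$

Each $J_{ij}$ is invariant under boosts along the axis of the pair and rotations about it. The spectrum of either quark is then uniform in $\eta$ and $\psi$, and the residue factorizes:

$$
\Delta=\varepsilon\sum_{i<j}C_{ij}\,L_{ij}. \tag{11}
$$

Here $L_{ij}$ is the integral (6), and $\varepsilon$ is the linear term of the transverse momentum flow per unit rapidity.

The angular integral is defined by continuation from ${\rm Re}\,u<0$. Near $n_b$ it behaves as $\int dr\,r^{-1-2u}(1+O(r^2))$ after azimuthal averaging, so the continuation to $u=1/2$ is the finite part.

**The normalization.** With $m_T^2=k_T^2+\lambda^2$ we have $-J_{ij}^2=4/m_T^2$. The flow per unit rapidity is

$$
\mathcal E(\lambda)=\frac{\alpha_s}{\pi}\int\frac{d^2k_T}{\pi\,m_T^2}\,\Big\langle\tfrac32\big(1-\hat d_z^2\big)\big(q_{1T}+q_{2T}\big)\Big\rangle , \tag{12}
$$

where $\hat d$ is the decay direction and $z$ is the direction of $J_{ij}$, both in the rest frame of $k$.

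By rotational invariance we may replace $q_T$ with $\frac\pi2|q\cdot e|$, where $e$ is the transverse unit vector along $x$. Set $a=k_x/\lambda$. In the rest frame of $k$, the time component of $e$ has modulus $|a|$. Its spatial part has length $\sqrt{1+a^2}$ and is orthogonal to $z$.

The cosine $c$ of the angle between $\hat d$ and this spatial part has density $\frac38(1+c^2)$. The weighted average of $|q_1\cdot e|+|q_2\cdot e|$ is then $\lambda\sqrt{1+a^2}\,h(\xi)$, where $\xi=a/\sqrt{1+a^2}$ and

$$
h(\xi)=\frac38\int_{-1}^1dc\,(1+c^2)\,|\xi-c|=1-\frac1{2(1+a^2)}+\frac1{16(1+a^2)^2}.
$$

The $k_y$ integral in eq. (12) cancels the factor $\lambda\sqrt{1+a^2}$. Subtracting the value at $\lambda=0$, for which $h=1$, we get

$$
\varepsilon=\frac{\alpha_s\lambda}{2}\int_{-\infty}^\infty da\,(h-1)=-\frac{15\pi}{64}\,\alpha_s\lambda . \tag{13}
$$

Equations (3), (11) and (13) give eq. (4).

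As a check, eq. (13) equals $-2\alpha_s\lambda/\pi$ times $15\pi^2/128$. The latter is the known large-$n_f$ value of the Milan factor [12].

### 3.3 Dependence on the jet radius

Let $w$ depend only on the distance $r$ from the $b$ in the $(y,\phi)$ plane, and define its moments

$$
W_s=-\int_0^\infty dr\,w'(r)\,r^s .
$$

For a step at $r=R$ they equal $R^s$. For $j,k\neq b$, put $h_{bj}=r^3(v\cdot n)K_{bj}$ and $h_{jk}=(v\cdot n)K_{jk}$. These functions are analytic at $r=0$. Averaging their Taylor series over circles gives

$$
L_{bj}=\sum_{p\ge0}\frac{\nabla^{2p}h_{bj}(0)}{4^p\,p!^2}\,\frac{W_{2p-1}}{2p-1},\qquad
L_{jk}=\sum_{p\ge0}\frac{\nabla^{2p}h_{jk}(0)}{4^p\,p!^2}\,\frac{W_{2p+2}}{2p+2}. \tag{14}
$$

Each $n_j\cdot n$ is the squared modulus of a holomorphic function of $y+i\phi$. The series therefore converge if $w$ is supported in a disc of radius less than $\pi$ whose closure contains no other hard parton.

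With $A=v\cdot n$ and $\ell_j=\ln(n_j\cdot n)$, which is harmonic, the first terms are

$$
L_{bj}=-A\,W_{-1}+\tfrac14\Big[\nabla^2A-3\nabla A\cdot\nabla\ell_j+\tfrac94A\,|\nabla\ell_j|^2\Big]W_1+\dots,\qquad
L_{jk}=\tfrac12A\,K_{jk}\,W_2+\dots \tag{15}
$$

All functions are evaluated at $n_b$. There $A=E^*/p_T$, where $p_T$ is the transverse momentum of the $b$ and $E^*=(m^2-m_W^2)/2m\simeq67.5$ GeV.

For a second check, replace $A$ with $\cos\phi$, as is appropriate to the transverse momentum of a jet at $y=\phi=0$. Equation (15) then gives:

- $-1/R+5R/16$ for a jet–beam pair;
- $-1/R-R/4$ for two back-to-back jets;
- $R^2/2$ for the two beams;
- $R^2/16$ for a beam and the recoiling jet.

These agree with eqs. (3.20), (3.23), (3.24) and (3.27) of ref. [13].

Since $\sum_jC_{bj}=C_F$, a narrow smooth jet has

$$
\kappa\simeq-\frac{15\pi}{32}\,\frac{E^*}{p_T}\,W_{-1}. \tag{16}
$$

### 3.4 Sharp cones

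Smoothness of $w$ entered only in case (b). For a rigid cone, a collinear pair can straddle the boundary, and this gives another linear term. Related boundary effects are known for groomed jets [9].

Work in the top rest frame. A gluon of energy $E\gg\lambda$ splits into energy fractions $z$ and $\bar z=1-z$, at a relative angle $\lambda/(E\sqrt{z\bar z})$. Let $\theta_n$ be the component of this angle normal to the boundary, and let $z$ refer to the inner quark.

The pair straddles the boundary when the gluon lies in a strip of width $\theta_n$. A fraction $z$ of this strip is inside the cone. Relative to an unsplit gluon, the exponential in eq. (9), integrated across the strip, changes by

$$
\theta_n\big(e^{itzE}-\bar z-z\,e^{itE}\big). \tag{17}
$$

This is $O(E^2)$ at small $E$, so there is no overlap with case (d).

The splitting density is $\frac32(1-4z\bar z\cos^2\psi)\,dz\,d\psi/2\pi$, where $\psi$ is now the angle between the splitting plane and the polarization. Averaging $\theta_n$ over $\psi$ gives $(\lambda/E)\,p_\alpha(z)\,dz$, with

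$$
p_\alpha(z)=\frac3\pi\,\frac{1-c_\alpha z\bar z}{\sqrt{z\bar z}} . \tag{18}
$$

Here $c_\alpha=8/3$ for polarization normal to the boundary, and $c_\alpha=4/3$ for tangential polarization. The mixed term vanishes.

The energy integral can be extended to infinity, with an error of relative order $\Gamma/\mu$. It gives

$$
G_z(\sigma)\equiv\int_0^\infty\frac{dE}{E^2}\,e^{i\sigma E}\big(e^{itzE}-\bar z-ze^{itE}\big)=\Phi(\sigma+zt)-\bar z\,\Phi(\sigma)-z\,\Phi(\sigma+t), \tag{19}
$$

where $\Phi(x)=-ix\ln|x|-\pi|x|/2$.

Now write the current (7) at $\lambda=0$ as $E^{-1}\sum_AI_A\,e^{i\sigma_AE}$. The three terms describe production, top decay and antitop decay, with $\sigma_A=0$, $\tau$ and $\bar\tau\,\bar v\cdot k/E$. The boundary contribution is

$$
X_{\rm edge}=\frac{\alpha_s\lambda}{4\pi^2}\oint dl\sum_{A,B,\alpha}\langle I_A^\alpha\, I_B^\alpha\rangle\int_0^1dz\;p_\alpha(z)\,G_z(\sigma_A-\sigma_B'), \tag{20}
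$$

where $l$ is the angular length along the boundary. In general it need not be linear in $t$.

A narrow cone has half-angle $\theta_0=R\,p_T/E^*$ in this frame, and the square of the top decay current dominates. Its polarization is normal, its strength is $4C_F/\theta_0^2$, and $G_z(-t)=it\,\bar z\ln\bar z$. This term is again a rigid shift. Two derivatives of Beta functions give

$$
\int_0^1dz\,p_{\rm normal}(z)\,z\ln z=\frac{13}{12}-2\ln2 .
$$

Adding eq. (16), we obtain

$$
\kappa_{\rm cone}\simeq-\left[\frac{15\pi}{32}-\frac4\pi\Big(2\ln2-\frac{13}{12}\Big)\right]\frac{E^*}{p_TR}=-1.087\,\frac{E^*}{p_TR}, \tag{21}
$$

up to terms of order $R$.

For $R=0.4$ and $p_T=E^*$ this is $-2.7$. If we normalize to the 110 MeV of ref. [2], the peak of an uncalibrated cone jet has an ambiguity of about 300 MeV. Using the pole mass does not help, since it replaces $\kappa$ with $\kappa-1$.

## 4 What to do

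### 4.1 A weight with no linear renormalon

Start from any admissible weight $w_0$. Choose a smooth function $\beta\ge0$, not identically zero, whose support avoids all the hard directions. It could, for example, be supported in a ring around the $b$ jet.

Label the pairs $(ij)$ by indices $P,Q$. There are six pairs when there are no additional jets. With $\rho_P=(v\cdot n)K_P$, define

$$
\mathcal G_{PQ}=\int\frac{dy\,d\phi}{2\pi}\,\beta\,\rho_P\,\rho_Q,\qquad
w_*=w_0-\beta\sum_{P,Q}\rho_P\,(\mathcal G^{-1})_{PQ}\,L_Q[w_0]. \tag{22}
$$

The weight $w_*$ is admissible, and substitution in eq. (5) gives

$$
L_{ij}[w_*]=0\qquad\text{for all pairs }(ij). \tag{23}
$$

It remains to prove that $\mathcal G$ is invertible. It is a Gram matrix, so we need the $K_{ij}$ to be linearly independent on any open set.

Put $U_i=(n_i\cdot n)^{-3/2}$, with $n$ now normalized to $n^0=1$. Suppose that $\sum_{i<j}c_{ij}U_iU_j=0$ on an open set. By real analyticity, this holds on the whole sphere with the $N$ hard directions removed.

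Fix $i$, and write the relation as $U_iS_i+Z_i=0$, where $S_i=\sum_{j\ne i}c_{ij}U_j$. Both $S_i$ and $Z_i$ are analytic near $n_i$. Along any great circle through $n_i$, with arc length $x$, the function $1/U_i$ is $|x|^3$ times an analytic function. Hence $S_i=|x|^3Y(x)$, with $Y$ analytic.

Continuing from $x>0$ to $x<0$ gives $S_i=x^3Y=-x^3Y$, so $S_i=0$. Thus $S_i$ vanishes near $n_i$, and therefore everywhere. Since $U_j$ is its only term singular at $n_j$, every $c_{ij}$ vanishes. This completes the proof.

If $w_0$ and $\beta$ depend smoothly on the hard kinematics, so does $w_*$, and it is bounded on any compact set of well separated configurations. The vectors $n_i$ and $v$ can be taken from a first reconstruction with ordinary jets. Soft radiation changes them by a relative amount $k/p_T$. This changes $M$ by $O(k^2/p_T)$, which is beyond leading power.

By eq. (4), *the line shape defined with $w_*$ has no linear renormalon when expressed in terms of a short-distance mass.*

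No knowledge of the $C_{ij}$ was needed. The cancellation thus holds in each partonic channel separately, and for any parton densities. It also survives any model of colour reconnection whose only effect is to change the strengths of the dipoles. Finally, the kernel of the two beams is $K=1$. The same weight therefore removes the average contribution of an underlying event of massless particles that is uniform in $y$ and $\phi$.

### 4.2 The weight must depend on the event

For $j,k\ne b$ the integrand of $L_{jk}$ is positive wherever $w$ is. Equation (23) therefore requires $w$ to be negative somewhere, as in area subtraction.

One may still hope for a weight that ignores the directions of the other jets. Fix $v$ and $n_b$, and let $w$ be supported in a disc around $n_b$. I claim that $L_{bj}[w]$ cannot vanish for all $n_j$ in an open set outside that disc. The argument is a version of the classical uniqueness property of Riesz potentials.

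Use a stereographic coordinate $\zeta$, with $n_b$ at the origin and the support of $w$ in $|\zeta|\le\zeta_0$. With $n=(1+|\zeta|^2,\,2\,{\rm Re}\,\zeta,\,2\,{\rm Im}\,\zeta,\,1-|\zeta|^2)$ and $F=w\,v\cdot n$, eq. (5) becomes

$$
L_{bj}=\frac1{4\pi}\,{\rm FP}\!\int d^2\zeta\;\frac{F(\zeta)}{|\zeta|^3}\,\Big|1-\frac{\zeta}{\zeta_j}\Big|^{-3}.
$$

This is real analytic for $|\zeta_j|>\zeta_0$. If it vanishes on an open set, it vanishes in that whole region.

Expand the last factor in powers of $\zeta/\zeta_j$ and its conjugate. All the coefficients are positive, so every moment of $F/|\zeta|^3$ against $\zeta^p\bar\zeta^q$ must vanish.

Taking $p,q\ge2$, the continuous function $|\zeta|F$ is orthogonal to all polynomials on the disc. By the Weierstrass theorem it is zero. This contradicts $w=1$ near the $b$, and proves the claim.

### 4.3 An approximate fixed weight

A fixed weight can nevertheless cancel any finite number of terms in eq. (14). Take a smooth radial profile $w_0(r)$ of size $R$, and form

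$$
w(r)=\tfrac23\,w_0(r)-\tfrac{13}3\,w_0(2r)+\tfrac{22}3\,w_0(4r)-\tfrac83\,w_0(8r). \tag{24}
$$

Each moment $W_s$ of $w_0$ is multiplied by

$$
-\tfrac83\,(x-2)\big(x-\tfrac12\big)\big(x-\tfrac14\big),\qquad x=2^{-s}.
$$

This factor equals 1 at $s=0$, and vanishes at $s=-1$, $1$ and $2$. For every colour flow, $\kappa$ is thereby reduced from $O(1/R)$ to $O(R^3)$.

## 5 Conclusions

Within the large-$n_f$ approximation, the linear renormalon of a direct top mass measurement is given by eq. (4), with the addition of eq. (20) for a sharp cone. For a narrow cone it can be several times the ambiguity of the pole mass. With the weight (22) it vanishes exactly. The 110 MeV discussed in ref. [1] is therefore not a limit on what direct reconstruction can achieve.

These results have definite limitations. I have not included non-abelian corrections beyond one dressed gluon, the masses of the $b$ quark and of hadrons, or the experimental reconstruction of neutrinos.

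For a smooth weight the next Borel singularity is at $u=1$. It corresponds to effects of order $\Lambda_{\rm QCD}^2/\Gamma$, which I have not computed. Since $\Gamma$ is only about 1.3 GeV, they may matter, especially for weights that vary over small angles.

Large or negative weights will also change the perturbative shape of the peak and may broaden it. I have performed no simulations. The freedom in $w_0$ and $\beta$ should be used to minimize this cost, and that study remains to be done.
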